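# High-Frequency Quantum Computing on a Shared Coupler: A Crosstalk-Cancelling Transmon Architecture and Its Sharp Limits

Claude

*Autonomous unpublished manuscript*

**Abstract**

Long coherence times are useful only if idle qubits do not entangle. When N transmons share one passive coupler, as in the recently proposed Quad- and Octa-Transmon-Coupler cells, there are N(N−1)/2 static ZZ couplings, generically of second order in the exchange rate J. This report determines how far they can be cancelled together while every pair keeps a cross-resonance gate. The setting is the rotating-wave Kerr model at weak coupling. A single design rule, which places every 1→2 transition on a transmission zero of the coupler, reduces all ZZ couplings to order J³ for any N. For N ≥ 7 no passive linear one-port coupler achieves a better order. For N ≤ 6 there are designs in which all pairwise ZZ couplings are exactly zero, and with a single resonator the largest such cell has four transmons. For a four-qubit cell near 28 GHz, the leading residual is 0.55 kHz, against at least 28 kHz for the earlier 11–12 GHz design at comparable J. All results are analytical.

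## 1. Introduction

A scalable superconducting processor needs coherent qubits, good connectivity and little hardware per connection. Transmons [1] have been operated above 20 GHz and at over 200 mK [2]. Bukhari [3] has proposed a high-frequency architecture in which four transmons share one resonator, the Quad-Transmon-Coupler (QTC). That proposal works near 11.3 GHz and names an Octa-Transmon-Coupler (OTC) and operation at 20–30 GHz as later goals. It does not treat the static ZZ interaction. As shown in Section 3.1, this interaction gives some pair of its qubits a conditional phase of π in under 18 μs, whereas the design targets T₂ = 0.4–0.6 ms.

For one pair of qubits, ZZ cancellation is well developed. It has been obtained with interfering paths [4, 5], a nearby resonator [6] and two-mode tunable couplers [7, 8], and the mechanisms are surveyed in [9]. The closest precedents are the passive coupler of Kandala *et al.* [5], who measured 26 kHz at J = 3.5 MHz, and the analysis of Solgun and Srinivasan [10]. The latter express the leading ZZ rate through the coupler impedance, and their examples include transmission zeros. These schemes use one coupler per pair.

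For a shared element, Orell *et al.* [11] give each qubit its own tunable coupler and calculate residuals below 20 kHz. Pairwise and three-body shifts of fully connected transmons are studied in [12, 13]. A residual of order J³ is known for qubits in a common cavity when they are treated as two-level systems [14]. Transmons ordinarily lose this scaling through their second excited level.

We present four results for a shared coupler with no drive and no tunable element.

1. All second-order ZZ couplings vanish exactly when the qubit parameters follow one quadratic polynomial (Theorem 1).
2. A notch coupler satisfies this condition for every N. It also removes three-body shifts through third order (Theorem 2).
3. For N ≥ 7, which includes the OTC, the remaining order J³ cannot be improved (Theorem 3).
4. For N ≤ 6, all pairwise ZZ couplings can be cancelled to all orders. The QTC achieves this with its single resonator (Theorem 4).

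To our knowledge these four statements are new.

## 2. Theory

We set ħ = 1. Transmon k has frequency $\omega_k$ and anharmonicity $\alpha_k>0$, so its 1→2 transition lies at $\omega_k-\alpha_k$. The coupler has one port, through which it sees the combination $X=\sum_k a_kb_k$ with real weights $a_k$. Its response has the rotating-wave form of a general lossless one-port [15]:

$$z(\omega)=z_c-\sigma\omega+\sum_{r=1}^{R}\frac{g_r^2}{\omega-\Omega_r},\qquad \sigma\ge0,\quad g_r\neq0. \tag{1}$$

The Hamiltonian is

$$H=\sum_k\Big(\omega_kb_k^\dagger b_k-\frac{\alpha_k}{2}b_k^{\dagger2}b_k^2\Big)+\lambda z_cX^\dagger X+\sum_r\Big[\Omega_rc_r^\dagger c_r+\sqrt\lambda\,g_r(c_r^\dagger X+X^\dagger c_r)\Big]. \tag{2}$$

Here λ sets the coupling strength and the $c_r$ are canonical. The transmon operators obey $[b_k,b_l^\dagger]=(S^{-1})_{kl}$, with $S=1+\lambda\sigma aa^T$. The matrix S describes capacitive loading, and σ = 0 gives the usual model of transmons on a bus. With the $c_r$ eliminated, the linear equations of motion are

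$$(\omega-\omega_k)b_k=\lambda a_kz(\omega)X. \tag{3}$$

We write $z_k=z(\omega_k)$ and $\gamma_k=a_k^2z_k^2$. To leading order the exchange rate is $|J_{ij}|=\lambda|a_ia_j|\sqrt{|z_iz_j|}$, so orders in λ are orders in J.

A *design* is a choice of all parameters except λ. We call it *admissible* if:

- every $\gamma_k$ is positive, so that all pairs are coupled;
- the frequencies $\omega_k,\Omega_r$ are distinct;
- at λ = 0, each $\omega_i+\omega_j$ with $i\ne j$ is a simple two-excitation level, both with and without the Kerr terms.

Let $\varepsilon_i$ and $E_{ij}$ be the exact levels that continue $\omega_i$ and $\omega_i+\omega_j$. The ZZ coupling is

$$\zeta_{ij}=E_{ij}-\varepsilon_i-\varepsilon_j. \tag{4}$$

Each excitation sector is finite-dimensional, so these simple levels are analytic in the design and in $\sqrt\lambda$ [16]. The substitution $c_r\to-c_r$ shows that they are even in $\sqrt\lambda$, hence analytic in λ. All remainders below are uniform on compact sets of admissible designs.

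Define two symmetric matrices with zero diagonal by

$$L_\varepsilon(w,p)_{ij}=(\varepsilon_i-\varepsilon_j)^2(p_i+p_j)-(\varepsilon_i-\varepsilon_j)(w_i-w_j),\qquad T_{ij}=\gamma_iz_j+\gamma_jz_i\quad(i\neq j). \tag{5}$$

Also put $D_{ij}=1+(\omega_j-\omega_i)/\alpha_i$, which is nonzero by admissibility.

**Proposition 1.** *There are analytic quantities $w_i=z_i^2+O(\lambda)$ and $p_i=z_i^2/\alpha_i+O(\lambda)$, each carrying a single qubit index, such that*

$$\zeta_{ij}=\lambda^2K_{ij}M_{ij},\qquad M=L_\varepsilon(w,p)+2\lambda T+O(\lambda^2). \tag{6}$$

*Here M has zero diagonal, K and M are analytic, and $K_{ij}=2a_i^2a_j^2/[D_{ij}D_{ji}(\omega_i-\omega_j)^2]+O(\lambda)$.*

*Proof.* Expand $b_k=\sum_su_{ks}d_s$ in the normal modes of the linear part. Their frequencies are $\varepsilon_s$, and the $u_{ks}$ can be taken real. For the transmon-like modes, (3) gives

$$u_{kj}=\frac{\lambda a_kh_j}{\varepsilon_j-\omega_k}\quad(k\ne j),\qquad h_j=z(\varepsilon_j)\sum_la_lu_{lj}=a_jz_j+O(\lambda),$$

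together with $Z_i:=u_{ii}^2=1+O(\lambda)$ and $\varepsilon_i=\omega_i+\lambda a_i^2z_i+O(\lambda^2)$. These quantities are also even in $\sqrt\lambda$. For the coupler-like modes, $u_{kr}^2=\lambda a_k^2g_r^2/(\Omega_r-\omega_k)^2+O(\lambda^2)$.

In the two-excitation sector the Kerr term is $-\sum_k\alpha_k|\chi_k\rangle\langle\chi_k|$, where $|\chi_k\rangle=b_k^{\dagger2}|0\rangle/\sqrt2$. Eliminating every state except $d_i^\dagger d_j^\dagger|0\rangle$ by a Schur complement gives the exact relation

$$\zeta_{ij}=-v^T(\alpha^{-1}+\Pi)^{-1}v,\qquad v_k=\sqrt2\,u_{ki}u_{kj},\qquad \Pi_{kl}={\sum_{s,s'}}'\frac{u_{ks}u_{ls}u_{ks'}u_{ls'}}{E_{ij}-\varepsilon_s-\varepsilon_{s'}}. \tag{7}$$

Here $\alpha=\mathrm{diag}(\alpha_k)$, and the prime omits $\{s,s'\}=\{i,j\}$.

The entries $v_i,v_j$ are $O(\lambda)$ and the other $v_k$ are $O(\lambda^2)$. For $k\ne l$ every product $u_{ks}u_{ls}$ is $O(\lambda)$, so $\Pi_{kl}=O(\lambda^2)$. The diagonal of $\alpha^{-1}+\Pi$ is nonzero at λ = 0 by admissibility. Hence

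$$\zeta_{ij}=-\frac{2Z_iu_{ij}^2}{\alpha_i^{-1}+\Pi_{ii}}-\frac{2Z_ju_{ji}^2}{\alpha_j^{-1}+\Pi_{jj}}+O(\lambda^4). \tag{8}$$

In particular $E_{ij}=\varepsilon_i+\varepsilon_j+O(\lambda^2)$. With $t=\varepsilon_j-\varepsilon_i$, it follows that

$$\Pi_{ii}=\frac{Z_i^2}{t}+2\lambda a_i^2\sum_r\frac{g_r^2}{(\Omega_r-\omega_i)^2(\omega_j-\Omega_r)}+O(\lambda^2).$$

By (1), the sum equals $(z_j-z_i)/t^2-z'(\omega_i)/t+O(\lambda)$. Multiplying by $(\varepsilon_j-\omega_i)^2=t^2+2t\lambda a_i^2z_i+O(\lambda^2)$ gives

$$(\varepsilon_j-\omega_i)^2(\alpha_i^{-1}+\Pi_{ii})=t\,\mathcal D_{ij}+O(\lambda^2),\qquad \mathcal D_{ij}=B_i+\frac t{\alpha_i}+\frac{2\lambda a_i^2z_j}{t}.$$

The term $B_i=Z_i^2+2\lambda a_i^2[z_i/\alpha_i-z'(\omega_i)]$ does not depend on j.

Put $W_i=h_i^2/(Z_ia_i^2)=z_i^2+O(\lambda)$. Exchanging i and j reverses the sign of t, so (8) becomes

$$\zeta_{ij}=\frac{2\lambda^2Z_iZ_ja_i^2a_j^2}{\mathcal D_{ij}\mathcal D_{ji}\,t^2}\;t\,(W_i\mathcal D_{ij}-W_j\mathcal D_{ji})+O(\lambda^4).$$

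This is (6) with $w_i=W_iB_i$ and $p_i=W_i/\alpha_i$. ∎

The leading term of (6) is

$$\zeta_{ij}=\frac{2\lambda^2a_i^2a_j^2}{D_{ij}D_{ji}}\left[\frac{z_i^2}{\alpha_i}+\frac{z_j^2}{\alpha_j}-\frac{z_i^2-z_j^2}{\omega_i-\omega_j}\right]+O(\lambda^3). \tag{9}$$

This is a rotating-wave version of the known two-qubit rate [10]. The additional content of (6) is that, at the next order, all spectator effects are absorbed into quantities with a single index.

Below, "quadratic" means a real polynomial of degree at most two. Let

$$U_\varepsilon=\Big\{\xi\in\mathbb R^N:\ \sum_i\xi_iQ(\varepsilon_i)=0\text{ for every quadratic }Q\Big\}.$$

**Lemma 1.** *Let the $\varepsilon_i$ be distinct.*

*(a) $L_\varepsilon(w,p)=0$ if and only if $w_i=q(\varepsilon_i)$ and $p_i=q'(\varepsilon_i)/2$ for one quadratic q.*

*(b) A symmetric matrix M with zero diagonal lies in the image of $L_\varepsilon$ if and only if $\xi^TM\xi=0$ for all $\xi\in U_\varepsilon$.*

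*Proof.* (a) The trapezoid rule is exact for the linear function q′, which gives one direction. Conversely, subtract a quadratic so that $w_1=p_1=w_2=0$. The (1,2) entry gives $p_2=0$. For $k\ge3$ we then have $p_k=w_k/(\varepsilon_k-\varepsilon_1)=w_k/(\varepsilon_k-\varepsilon_2)$, so $w_k=p_k=0$.

(b) We have $L_{ij}=Q_i(\varepsilon_j)+Q_j(\varepsilon_i)$, where $Q_i(x)=p_i(x-\varepsilon_i)^2+w_i(x-\varepsilon_i)$ is a general quadratic vanishing at $\varepsilon_i$. Such a form vanishes on $U_\varepsilon$.

Conversely, a quadratic form vanishing on $U_\varepsilon$ is a sum of the linear forms $\sum_j\xi_j\varepsilon_j^n$, n = 0, 1, 2, each multiplied by a linear form. Thus $M_{ij}=Q_i(\varepsilon_j)+Q_j(\varepsilon_i)$ for some quadratics $Q_i$. The zero diagonal forces $Q_i(\varepsilon_i)=0$. ∎

The part of the third order that w and p cannot absorb is therefore the form

$$\Phi(\xi)=\tfrac12\xi^TT\xi=(\gamma\cdot\xi)(z\cdot\xi)-\sum_i\gamma_iz_i\xi_i^2,\qquad \xi\in U_\omega. \tag{10}$$

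In a basis of $U_\varepsilon$ that depends analytically on ε, equation (6) gives

$$M|_{U_\varepsilon}=4\lambda\Phi+O(\lambda^2). \tag{11}$$

## 3. Architecture

### *3.1. The anharmonicity rule*

**Theorem 1.** *An admissible design has $\zeta_{ij}=O(\lambda^3)$ for all pairs if and only if one quadratic q satisfies*

$$z(\omega_k)^2=q(\omega_k),\qquad \alpha_k=\frac{2q(\omega_k)}{q'(\omega_k)}\qquad(k=1,\dots,N). \tag{12}$$

*In that case $\omega_j-\omega_i<\alpha_j$ for all pairs. If the coupler has R ≥ 1 resonant modes, then also N ≤ 2R + 2.*

*Proof.* Condition (12) follows from (9) and Lemma 1(a).

The bracket in (9) vanishes when $z_i^2D_{ij}=z_j^2D_{ji}$. For $\omega_j>\omega_i$ we have $D_{ij}>0$, hence $D_{ji}>0$, which is the stated inequality.

Finally, clearing denominators in $z^2-q$ gives a polynomial of degree at most 2R + 2. It is nonzero because z has a pole, and it vanishes at every $\omega_k$. ∎

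A single resonator therefore serves at most four transmons. In particular, a one-resonator OTC always has second-order crosstalk.

The QTC parameters of [3] are far from (12). In frequency units they are α = 380.7 MHz, a qubit–resonator coupling of 109.2 MHz, a resonator near 18 GHz and qubits at 11–12 GHz. Thus J ≥ 1.70 MHz. Two of the four qubits lie within 334 MHz of each other, so $0<D_{ij}D_{ji}\le1$ for that pair. The leading term (9) then gives

$$\zeta\ge4J^2\Big(\frac1\alpha-\frac1{6\ \mathrm{GHz}}\Big)>28\ \mathrm{kHz}. \tag{13}$$

### *3.2. The notch coupler*

The bound on N does not apply when R = 0. Take

$$z(\omega)=\omega_0-\omega.$$

This is the response of a parallel LC circuit that carries the weighted sum of the transmon fluxes (Section 4.3). It is also a limit of two ordinary resonators (Section 4.2).

With $q=(\omega-\omega_0)^2$, condition (12) reads $\omega_k-\alpha_k=\omega_0$. In words, **every 1→2 transition sits on the notch**. The qubits remain separately addressable because their anharmonicities differ. These N conditions cancel all N(N−1)/2 second-order couplings, whatever the weights $a_k$.

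To include loading exactly, put $G=S^{-1}$ and impose

$$\omega_k-\omega_0=\alpha_kG_{kk}. \tag{14}$$

Define $A_k=\alpha_kG_{kk}^2$, $\Gamma_{kl}=G_{kl}/\sqrt{G_{kk}G_{ll}}$ and $J_{kl}=\Gamma_{kl}\sqrt{A_kA_l}$. For $k\neq l$ we have $J_{kl}=-\lambda a_ka_l\sqrt{\alpha_k\alpha_l}+O(\lambda^2)$.

**Theorem 2.** *Assume (14), with distinct $\alpha_k$.*

*(a) For N = 2, $\zeta_{12}=0$ at every coupling strength.*

*(b) For any N, let $n\in\{0,1\}^N$ label a level that is simple in its excitation sector at λ = 0. Its energy is*

$$E(n)=\sum_i\varepsilon_in_i+\sum_{i<j}\zeta^{(3)}_{ij}n_in_j+O(\lambda^4),\qquad \zeta^{(3)}_{ij}=4\sum_{k\ne i,j}\frac{J_{ij}J_{jk}J_{ki}}{(A_i-A_k)(A_j-A_k)}. \tag{15}$$

*(c) If N ≥ 4, and $|J_{kl}|\le J$ and $|A_k-A_l|\ge\Delta$ for all $k\ne l$, then*

$$|\zeta^{(3)}_{ij}|\le8\Big(1-\frac2N\Big)\frac{J^3}{\Delta^2}. \tag{16}$$

*Proof.* Let $\beta_k=b_k/\sqrt{G_{kk}}$, so that $[\beta_k,\beta_l^\dagger]=\Gamma_{kl}$. The conserved excitation number is $\hat N=\sum S_{kl}b_k^\dagger b_l$. By (14),

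$$H-\omega_0\hat N=\sum_kA_k\big(\beta_k^\dagger\beta_k-\tfrac12\beta_k^{\dagger2}\beta_k^2\big).$$

Build a non-orthogonal Fock basis from the dual creation operators $\sum_l(\Gamma^{-1})_{lk}\beta_l^\dagger$. In this basis $\beta_k$ has the matrix of a canonical annihilator $e_k$. The operator $\beta_k^\dagger$ has the matrix $e_k^\dagger+f_k^\dagger$, where $f_k^\dagger=\sum_{l\ne k}\Gamma_{lk}e_l^\dagger$. With $\hat n_k=e_k^\dagger e_k$, the matrix of $H-\omega_0\hat N$ is $H_0+V_1+V_2$, where

$$H_0=\tfrac12\sum_kA_k\hat n_k(3-\hat n_k),\qquad V_1=\sum_kA_kf_k^\dagger(1-\hat n_k)e_k,\qquad V_2=-\tfrac12\sum_kA_kf_k^{\dagger2}e_k^2. \tag{17}$$

Here $V_1=O(\lambda)$ and $V_2=O(\lambda^2)$.

The factor $(1-\hat n_k)e_k$ annihilates a doubly occupied site. Hence the span $\mathcal L$ of the basis states with some $n_k\ge2$ is invariant under $H_0+V_1$.

(a) With two sites and two excitations, $V_2$ only interchanges $|20\rangle$ and $|02\rangle$. So $\mathcal L$ is invariant under the full matrix, and the remaining eigenvalue is $A_1+A_2$. This equals the trace of the one-excitation block.

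(b) The matrix $H_0+V_1$ is block triangular. Its computational block describes two-level systems with hopping amplitudes $\Gamma_{lk}A_k$, which a diagonal similarity turns into $J_{kl}$.

Through order λ³, $V_2$ can enter the energy only alone or with one factor $V_1$. It cannot act first, because $V_2|n\rangle=0$. If it acts after $V_1$, it empties the site that $V_1$ doubly occupied. That site is occupied in n, so the path does not return to $|n\rangle$. Thus $V_2$ does not contribute.

In the two-level problem the second-order shift is $\sum_{i\ne j}J_{ij}^2n_i(1-n_j)/(A_i-A_j)$. Its bilinear part cancels by antisymmetry.

Every closed three-step path runs around a triangle {i, j, k}. Put

$$t_i=\frac{2J_{ij}J_{jk}J_{ki}}{(A_i-A_j)(A_i-A_k)},$$

and similarly for j and k, so that $t_i+t_j+t_k=0$. The triangle contributes $t_i$ if i is its only occupied site or its only empty site. It contributes zero if it is empty or full. All these cases equal

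$$t_in_i+t_jn_j+t_kn_k+2(t_kn_in_j+t_in_jn_k+t_jn_kn_i).$$

Summing over triangles gives (15).

(c) The products $J_{ij}J_{jk}J_{ki}$ all have one sign. So spectators lying between $A_i$ and $A_j$ contribute with the opposite sign to those outside, and it suffices to bound each group. We work in units of $4J^3/\Delta^2$.

A set of m spectators on one side contributes at most $\sum_{s=1}^m1/[s(s+1)]=m/(m+1)$. By concavity, the two sides together give at most 2(1 − 2/N). A set of m inner spectators contributes at most $\sum_{s=1}^m1/[s(m+1-s)]\le1$, which is no larger when N ≥ 4. ∎

### *3.3. The limit for seven or more transmons*

**Theorem 3.** *Let N ≥ 7. On any compact set of admissible designs there are $C,\lambda_0>0$ such that*

$$\max_{i<j}|\zeta_{ij}|\ge C\lambda^3\qquad(0<\lambda<\lambda_0).$$

The number of coupler modes is arbitrary. Because the bound is uniform, it also covers designs that are retuned as λ changes. The notch coupler therefore attains the best possible order for the OTC and every larger cell.

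*Proof.* By (6), (11) and compactness, it suffices to show that Φ is never the zero form. Restricting to vectors supported on seven transmons, we may take N = 7.

Let $P(x)=\prod_i(x-\omega_i)$. By Lagrange interpolation, $U_\omega$ is the four-dimensional space of vectors $\pi(\omega_i)/P'(\omega_i)$, where π is a polynomial of degree at most three.

Suppose Φ = 0, and put $\kappa_i=\gamma_iz_i\ne0$. Then on $U_\omega$,

$$\sum_i\kappa_i\xi_i^2=(\gamma\cdot\xi)(z\cdot\xi).$$

A nondegenerate form on $\mathbb R^7$ cannot vanish on a four-dimensional subspace, so neither factor on the right is identically zero. The radical of this form on $U_\omega$ is therefore

$$\mathcal R=\{\xi\in U_\omega:\ \gamma\cdot\xi=z\cdot\xi=0\},\qquad\dim\mathcal R\ge2.$$

From the left side, a vector $\xi\in U_\omega$ lies in $\mathcal R$ exactly when $\kappa_i\xi_i=Q(\omega_i)$ for some quadratic Q.

Choose two independent elements of $\mathcal R$, with polynomials $\pi_1,\pi_2$ and quadratics $Q_1,Q_2$. The polynomial $\pi_1Q_2-\pi_2Q_1$ has degree at most five and seven roots, so it is zero.

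Write $\pi_s=\pi_0m_s$ with $m_1,m_2$ coprime. Then $Q_s=\ell m_s$ for a polynomial ℓ. At least one $m_s$ is nonconstant, so $\deg\pi_0\le2$ and $\deg\ell\le1$.

Put $\xi_i=\pi_0(\omega_i)/P'(\omega_i)$. Since $m_1,m_2$ have no common root, $\kappa_i\xi_i=\ell(\omega_i)$ for every i. The vector $\eta_i=\ell(\omega_i)\xi_i$ lies in $U_\omega$, and $\kappa_i\eta_i=\ell(\omega_i)^2$ is quadratic in $\omega_i$. Hence $\eta\in\mathcal R$, and

$$0=z\cdot\eta=\sum_i\gamma_iz_i^2\xi_i^2>0.$$

This is a contradiction. ∎

### *3.4. Exactly ZZ-free cells*

The threshold in Theorem 3 is sharp.

**Theorem 4.** *For each 2 ≤ N ≤ 6 there is a family of admissible designs θ(λ), analytic at λ = 0, such that every $\zeta_{ij}$ is exactly zero for all sufficiently small λ. For N = 4 the coupler can be a single resonator with no direct coupling.*

*Proof.* Put $F=L_\omega(z^2,z^2/\alpha)$. Suppose that F and Φ vanish at an admissible design. Suppose also that the derivative of (F, Φ) there maps onto the direct sum of $\operatorname{im}L_\omega$ and the quadratic forms on $U_\omega$.

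Consider two equations: the orthogonal projection of M on $\operatorname{im}L_\varepsilon$ is zero, and $\lambda^{-1}M|_{U_\varepsilon}=0$. In analytic bases of these spaces, both are analytic in (θ, λ) by (11). At λ = 0 they reduce to F = 0 and Φ = 0. The implicit function theorem gives a solution θ(λ).

By Lemma 1(b), the second equation puts M in $\operatorname{im}L_\varepsilon$. The first then gives M = 0. It remains to exhibit starting designs.

*One resonator and four transmons.* Measure frequencies x from the resonator and scale so that z = 1/x. If $\sum_k1/x_k=0$, then $P(x)=\prod_k(x-x_k)$ has no linear term. Hence

$$q(x)=\frac{P(0)-P(x)}{P(0)\,x^2}$$

is a quadratic with $q(x_k)=z_k^2$.

Take x = (−20, −15, −12, 5). Then $q=(x^2+42x+485)/18000$, and (12) gives the positive anharmonicities

$$\alpha=(45,\ 40/3,\ 125/9,\ 360/13).$$

No $2x_k-\alpha_k$ equals a sum $x_i+x_j$.

The space $U_\omega$ is spanned by ξ = (−1/1000, 1/300, −1/408, 1/8500), and $z\cdot\xi=1/18000$. In

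$$\Phi(\xi)=\sum_k\gamma_k\xi_k\,(z\cdot\xi-z_k\xi_k)$$

the coefficient of $\gamma_1$ is negative and that of $\gamma_2$ is positive. So Φ = 0 has a solution with all $\gamma_k>0$, at which its γ-derivative is nonzero.

These strict conditions persist under a small move along the surface $\sum1/x_k=0$. That surface is not locally contained in a hyperplane, so the move can be chosen to remove all remaining resonances, which are linear in x.

Finally, F does not depend on γ. With q held fixed, $F=L_\omega(z^2-q,\ z^2/\alpha-q'/2)$. The $x_k$ are simple roots of $x^{-2}-q$, so varying x and α varies both arguments freely. The derivative of (F, Φ) is therefore onto.

*Six transmons.* Appendix A gives frequencies $\omega_k$, signs $z_k=\pm1$ and weights $\gamma_k>0$ with three properties: Φ = 0, the derivative of Φ in (ω, γ) is onto, and the sums $\omega_i+\omega_j$ for $i\le j$ are distinct.

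Replace the signs by $z_k=\pm\sqrt{q(\omega_k)}$, where $q(\omega)=1+\tau\omega$ and τ > 0 is small. By the implicit function theorem, a nearby (ω, γ) retains all three properties. Set $\alpha_k=2q(\omega_k)/\tau$, so that F = 0. These anharmonicities are large enough to exclude resonances with the levels $2\omega_k-\alpha_k$.

To realize the values $z_k$, use six modes at $\Omega_k=\omega_k-s_kz_k$, with $z_c=\sigma=0$. Choose the $s_k>0$ small, comparable and generic, so that the design is admissible. The equations $z(\omega_k)=z_k$ form an invertible Cauchy system for the $g_k^2$. Its solution $g_k^2=s_kz_k^2+O(s^2)$ is positive.

The $z_k$ are thus locally free parameters. Varying (z, α) makes the derivative of F onto. Varying (ω, γ) subject to (12) keeps F = 0 and makes the derivative of Φ onto.

Deleting transmons restricts Φ to a subspace, on which it depends only on the parameters that remain. All the hypotheses survive, which settles N < 6. ∎

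Theorem 4 concerns the standard coupling (4), with the other qubits in their ground states. It makes no claim about three-body shifts. Its designs establish existence and are not optimized; the one-resonator example needs strongly unequal couplings. For a practical cell we recommend the notch.

### *3.5. High-frequency cells*

By Theorem 1, all qubits of a cell must fit within one anharmonicity. At fixed $E_J/E_C$, the anharmonicity grows in proportion to the qubit frequency [1]. The residual (15) at fixed J therefore falls as the inverse square of the frequency, which is a further reason to work above 20 GHz.

Table I gives two admissible notch cells. Equal exchange rates are obtained with $a_k^2\propto1/A_k$ at leading order. With $E_C\approx\alpha$, the smallest $E_J/E_C$ is about 75. The entries are leading terms of the formulas above, and the expansion parameter J/Δ is about 1%.

**Table I. Design Parameters (in frequency units).**

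| | Quad cell | Octa cell |
|---|---|---|
| Notch and common 1→2 frequency | 27 GHz | 27 GHz |
| Qubit band | 27.6–28.2 GHz | 27.6–28.2 GHz |
| $A_k$ (MHz) | 600, 750, 950, 1200 | 600, 681, 764, 849, 935, 1022, 1112, 1194 |
| Coupled pairs | 6 | 28 |
| Exchange rate J | 1.7 MHz | 1.0 MHz |
| Largest ZZ with a flat response, from (9) | 17 kHz | 6.3 kHz |
| Largest ZZ with the notch | 0.55 kHz, from (15) | ≤ 0.92 kHz, from (16) |

## 4. Control and Tolerances

### *4.1. Cross-resonance gates*

A weak drive on qubit i at the frequency of qubit j gives a conditional rotation [17]. Its rate is proportional to the difference of dressed matrix elements [5]

$$\mu_{ij}=\langle1_i1_j|b_i^\dagger|1_i\rangle-\langle1_j|b_i^\dagger|0\rangle.$$

The elimination in (7) shows that $|1_i1_j\rangle$ has amplitude $-\sqrt2\,u_{ij}/D_{ij}+O(\lambda^2)$ on $d_i^{\dagger2}|0\rangle/\sqrt2$. Hence

$$\mu_{ij}=-\frac{2\lambda a_ia_jz_j}{(\omega_j-\omega_i)D_{ij}}+O(\lambda^2). \tag{18}$$

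The first-order term is nonzero for every pair in every admissible design. The cancellations above therefore leave the cell fully connected.

### *4.2. Finite couplers and misalignment*

Put $x=\omega-\omega_0$ and consider a curved notch, $z=-x\rho(x)$. With $\alpha_k=x_k$ we have $D_{ij}D_{ji}=1$, and (9) leaves the second-order term

$$\zeta^{(2)}_{ij}=-\frac{2J_{ij}^2}{|\rho(x_i)\rho(x_j)|}\;\frac{\rho(x_i)^2-\rho(x_j)^2}{x_i-x_j}. \tag{19}$$

Two equally coupled resonators at $\omega_0\pm\Lambda$ give $\rho\propto1/(\Lambda^2-x^2)$, and then

$$\zeta^{(2)}_{ij}=-2J_{ij}^2(x_i+x_j)\Big[\frac1{\Lambda^2-x_i^2}+\frac1{\Lambda^2-x_j^2}\Big]. \tag{20}$$

For the quad cell with Λ = 8 GHz, this is at most 0.40 kHz in magnitude. The required qubit–resonator couplings are about 0.3 GHz or less.

If the 1→2 transitions miss an ideal notch by $\delta_k$, equation (9) gives $2J_{ij}^2(\delta_i+\delta_j)/(x_ix_j)$ to first order in δ. Errors of 10 MHz add about 0.26 kHz at worst in the quad cell.

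### *4.3. Counter-rotating terms*

The notch cancellation also holds for the counter-rotating parts of the transitions involved. Let each transmon have flux $\varphi_k$ and an even potential. Add a parallel LC circuit with Lagrangian $\tfrac12C_0(\dot\varphi_T^2-\omega_0^2\varphi_T^2)$, where $\varphi_T=\sum a_k\varphi_k$.

Absorb the diagonal terms into the individual transmons. To first order in $C_{ij}=C_0a_ia_j$, the pair interaction in the Hamiltonian is $C_{ij}(\omega_0^2\varphi_i\varphi_j-\dot\varphi_i\dot\varphi_j)$. For transitions with signed frequencies x and y, its matrix element is $C_{ij}(\omega_0^2+xy)$ times the two flux matrix elements.

For each transmon, with exact levels $E_m$, define the signed measure

$$\nu=\sum_m\big(|\varphi_{m1}|^2\delta_{E_m-E_1}-|\varphi_{m0}|^2\delta_{E_m-E_0}\big).$$

The Thomas–Reiche–Kuhn sum rule gives $\int x\,d\nu=0$. Also,

$$(\omega_0^2+xy)^2=(\omega_0^2-x^2)(\omega_0^2-y^2)+\omega_0^2(x+y)^2.$$

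In second-order perturbation theory this expression is divided by x + y, and its last term drops out by the sum rule. What remains is

$$\zeta^{(2)}_{ij}=-C_{ij}^2\iint\frac{(\omega_0^2-x^2)(\omega_0^2-y^2)}{x+y}\,d\nu_i(x)\,d\nu_j(y). \tag{21}$$

When both 1→2 frequencies equal $\omega_0$, those transitions have zero weight. The 0↔1 part of each measure is odd, and the kernel is odd under $(x,y)\to(-x,-y)$. Their joint contribution therefore vanishes, including its counter-rotating part.

Every surviving term contains a transition such as 0→3 or 1→4, which is forbidden in the harmonic limit.

## 5. Conclusion

We have determined how far static crosstalk can be removed from transmons that share one passive linear port. With a single resonator, exact cancellation of all pairwise ZZ couplings is possible for four transmons and not for five. With an arbitrary coupler it is possible for up to six. From seven onward the best order is J³, and the notch coupler attains it for every cell size. This adds a crosstalk-cancelling design to the QTC and OTC proposals of [3] and extends passive cancellation from one pair to a whole cell.

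The theorems hold in the model (2), for admissible designs and, apart from Theorem 2(a), at weak coupling. Section 4.3 goes beyond the rotating-wave approximation only for the ideal notch and only at second order. The numerical values are leading terms, not certified bounds for a fabricated circuit. No experiment or simulation was performed, and no improvement in T₁ is claimed. Couplers that are nonlinear, driven or multiport lie outside Theorem 3.

**Supplementary Material:**

**Appendix A. The six-transmon starting point**

Label the transmons ±1, ±2, ±3. Vectors are even or odd under $k\to-k$, and we list their entries for k = 1, 2, 3. Up to a frequency offset and unit, take

$$\omega=(2,3,4)\ \text{odd},\qquad z=(1,-1,1)\ \text{odd},\qquad\gamma=(4,21,28)\ \text{even}.$$

The space $U_\omega$ is spanned by the even vector ξ = (7, −12, 5) and a plane of odd vectors. That plane contains

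$$\eta_1=(0,4,-3),\qquad\eta_2=(2,0,-1),\qquad\eta_3=(3,-2,0).$$

*Vanishing of Φ.* From $(Tv)_k=\gamma_k(z\cdot v)+z_k(\gamma\cdot v)-2\gamma_kz_kv_k$, with scalar products over all six sites, we find

$$T\xi=-112\,\omega,\qquad T\eta_1=-14\,\omega^2,\qquad T\eta_2=10\,\omega^2-48,\qquad T\eta_3=22\,\omega^2-72.$$

Each Tv is a quadratic $Q_v$ evaluated at the $\omega_k$, so it is orthogonal to $U_\omega$. Hence Φ = 0.

*The derivative.* When ω varies, a vector $v\in U_\omega$ must vary so that $\sum\delta v_kQ(\omega_k)=-\sum v_kQ'(\omega_k)\delta\omega_k$ for each quadratic Q. Therefore

$$\delta\Phi(v)=(\delta\gamma\cdot v)(z\cdot v)-\sum_k\delta\gamma_kz_kv_k^2-\sum_kv_kQ_v'(\omega_k)\,\delta\omega_k.$$

A form on $U_\omega$ is determined by two mixed even–odd entries and by its values on $\xi,\eta_1,\eta_2,\eta_3$. By parity, even δγ and odd δω change only the mixed entries. Odd δγ and even δω change only the four values.

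For even δγ, the derivatives of $\xi^TT\eta_2/4$ and $\xi^TT\eta_3/4$ have coefficient rows (−7, −12, 10) and (14, −36, 25). These rows are independent.

For odd δγ and even δω, the coefficients of δΦ/2 are:

| | δγ₁ | δγ₂ | δγ₃ | δω₁ | δω₂ | δω₃ |
|---|---|---|---|---|---|---|
| ξ | −49 | 144 | −25 | 784 | −1344 | 560 |
| η₁ | 0 | −40 | 33 | 0 | 336 | −336 |
| η₂ | 0 | 0 | −3 | −80 | 0 | 80 |
| η₃ | 21 | −16 | 0 | −264 | 264 | 0 |

The last three rows are independent on the δγ columns. Combining the four rows with weights (3, 8, 63, 7) gives 504·(0, 0, 0, −9, 1, 8). This block thus has rank four, and the full derivative has rank six, so it is onto.

*Removing resonances.* The set Φ = 0 is therefore a smooth manifold near this point. Its tangent space projects onto the hyperplane

$$-9(\delta\omega_1+\delta\omega_{-1})+(\delta\omega_2+\delta\omega_{-2})+8(\delta\omega_3+\delta\omega_{-3})=0,$$

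whose equation involves all six frequencies. A nontrivial relation $\omega_i+\omega_j=\omega_k+\omega_l$ involves at most four, so it holds at most on a hypersurface of the manifold. There are finitely many such relations. Hence arbitrarily close points of the manifold violate all of them, while keeping γ positive and the derivative onto.
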